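\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ParEnd}{ParEnd}
\DeclareMathOperator{\SParEnd}{SParEnd}

\begin{document}

\title[Picard group of the moduli space of parabolic connections]{A short computation of the Picard group of the moduli space of parabolic connections}
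\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ and $\M_{pc}$ be the moduli spaces of stable parabolic bundles and of parabolic connections, with full flags and generic weights, over a compact Riemann surface of genus $g\geq 3$. We give a short proof of Singh's theorem that $\Pic(\M_{pc})\cong\Pic(\M)$. The main point is that the connections on non-stable bundles form a subset of codimension at least two. We deduce this from the rank of one Kodaira--Spencer map, without parametrizing non-stable bundles. The argument also applies to Higgs bundles, and it leads to a short proof, in every rank, of Singh's theorem that all regular functions on the space of connections on an ample line bundle over $\M$ are constant.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Parabolic connections over a smooth projective curve have a smooth quasi-projective moduli space, constructed by Inaba \cite{I}. Its line bundles were determined by Singh \cite{S}, who extended work of Biswas and Raghavendra \cite{BR} on logarithmic connections. In this note we give simpler proofs of the two theorems of \cite{S}.

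Fix a compact Riemann surface $X$ of genus $g\geq3$, a set $S\subset X$ of $m$ points, a rank $r\geq 1$ and a degree $d$. Fix also a generic system $\alpha$ of rational weights $0\leq\alpha^x_1<\dots<\alpha^x_r<1$, for $x\in S$, with
\[
d+\sum_{x\in S}\sum_{i=1}^r\alpha^x_i=0 .
\]
We write $\M=\M(r,d,\alpha)$ for the moduli space of stable parabolic bundles and $\M_{pc}=\M_{pc}(r,d,\alpha)$ for that of stable parabolic connections. The main theorem of \cite{S} is the isomorphism (see Theorem \ref{thm:pic})
\[
\Pic(\M_{pc})\cong\Pic(\M).
\]
It also holds with fixed determinant (see Proposition \ref{prop:det}).

The connections whose underlying parabolic bundle is stable form an open subset $\M'_{pc}\subset\M_{pc}$, which is a bundle of affine spaces over $\M$. So the difficulty is to show that its complement contains no divisor. In \cite{S} this is done by stratifying by Harder--Narasimhan polygons, and the dimensions of the strata are bounded by analogy with \cite{BM}. Das and Roy \cite{DR} give a detailed count for fixed determinant, using Quot schemes, spaces of extensions and strata of flag varieties. They obtain codimension at least $(r-1)(g-1)+1$. Biswas, Inaba, Komyo and Saito \cite{BIKS} bound the locus where the bundle is not simple, again by constructing a parameter space.

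We use no stratification and no auxiliary parameter space. We take the single parabolic bundle at the generic point of a component of the complement, and bound the rank of its Kodaira--Spencer map by Riemann--Roch and linear algebra (see Lemma \ref{lem:rank}). This gives codimension at least $g-1$. The bound is weaker than that of \cite{DR}, but it is all that the theorem requires. The compactification of $\M'_{pc}$ studied in \cite{S} is not needed.

The same proof gives the same bound for Higgs bundles. Let $\cC(L)$ be the space of connections on an ample line bundle $L$ over $\M$. We deduce (see Theorem \ref{thm:fun})
\[
\HH^0(\cC(L),\cO_{\cC(L)})=\C ,
\]
which is proved in \cite{S} for $r\geq3$.

Several ideas come from earlier work. Moduli of bundles are counted by transcendence degrees, with separate attention to direct sums and nilpotent endomorphisms, in \cite{BDH}. The obstruction to deforming a destabilizing subbundle gives codimension bounds in \cite{BHH}. The view of nilpotent Higgs fields as conormal vectors goes back to Laumon \cite{L}, and the idea of multiplying nilpotent endomorphisms by holomorphic $1$-forms is recalled from the treatment of the ``very good'' property in \cite{BD}. For Theorem \ref{thm:fun} we keep the strategy of \cite{S}, which originates with Hitchin \cite{H}: restrict a Hamiltonian vector field to a general Hitchin fibre. Our contribution there is a shorter execution.

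\section{Preliminaries}\label{sec:pre}

Let $k\supset\C$ be an algebraically closed field, let $X_k$ be the curve obtained by extending scalars, and let $K$ be its canonical bundle. A \emph{parabolic bundle} $E_*$ of rank $r$ on $X_k$ is a vector bundle $E$ with a full flag
\[
E_x=E^1_x\supset\dots\supset E^r_x\supset E^{r+1}_x=0
\]
and weights $0\leq\alpha^x_1<\dots<\alpha^x_r<1$ at each $x\in S$. Its \emph{slope} is $p\mu(E_*)=(\deg E+\sum_{x,i}\alpha_i^x)/r$. A subbundle $F$ inherits flags, and the weights $\alpha^x_i$ with $i$ in
\[
I_x=\{\,i : F_x\cap E^i_x\neq F_x\cap E^{i+1}_x\,\}.
\]
The quotient $E/F$ inherits the other weights. We call $E_*$ \emph{stable} if $p\mu(F_*)<p\mu(E_*)$ for all subbundles $0\neq F\neq E$.

Let $\lambda\in\{0,1\}$. Consider a $k$-linear map $D:E\to E\otimes K(S)$ with
\[
D(fs)=fD(s)+\lambda\, s\otimes df,
\]
whose residue at each $x\in S$ preserves the flag and acts on $E^i_x/E^{i+1}_x$ as $\lambda\alpha^x_i$. The pair $(E_*,D)$ is a \emph{parabolic connection} if $\lambda=1$, and a (strongly) \emph{parabolic Higgs bundle} if $\lambda=0$. It is \emph{stable} if the slope inequality holds for $D$-invariant subbundles. By Schur's lemma, all endomorphisms of a stable bundle or a stable pair are scalars.

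Let $\cP=\ParEnd(E_*)$ be the sheaf of endomorphisms preserving the flags, and let $\SParEnd(E_*)$ be the sheaf of those sending each $E^i_x$ into $E^{i+1}_x$. Put
\[
\cW=\SParEnd(E_*)\otimes K(S),\qquad N=N_r=r^2(g-1)+1+\frac{m\,r(r-1)}2 .
\]
The trace pairing identifies $\cW$ with $\cP^\vee\otimes K$, so $\HH^0(\cW)$ is Serre dual to $\HH^1(\cP)$. Since $\cP$ has colength $mr(r-1)/2$ in the sheaf of all endomorphisms, Riemann--Roch gives
\begin{equation}\label{eq:rr}
h^0(\cW)=h^1(\cP)=N-1+h^0(\cP).
\end{equation}

The weights fixed in the introduction are \emph{generic} if $\sum_{x}\sum_{i\in I_x}\alpha^x_i$ is never an integer when the sets $I_x$ have a common cardinality strictly between $0$ and $r$. Semistable objects are then stable. We use the following foundational results, which for $r=1$ are classical facts about the Jacobian.

\begin{enumerate}
\item[(a)] $\M$ is a smooth irreducible projective variety of dimension $N$, and it carries a universal family \cite{MS}, \cite{BY}.
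\item[(b)] $\M_{pc}$ is a smooth irreducible variety of dimension $2N$ \cite{I}.
\item[(c)] Every stable parabolic bundle of slope zero admits a parabolic connection \cite[Theorem 3.1]{B}.
\item[(d)] The moduli space $\M_{Higgs}$ of stable parabolic Higgs bundles is a smooth irreducible variety of dimension $2N$. The open subset where $E_*$ is stable is $T^*\M$. The general fibre of the Hitchin map $h:\M_{Higgs}\to\C^N$ is an abelian variety of dimension $N$ \cite{Y}, \cite{GL}, \cite{SWW}.
\end{enumerate}

Statement (d) is not needed for the Picard group. As for any coarse moduli space, a family of stable objects has a classifying morphism, compatible with pull-back, and the $k$-points of the moduli space are the isomorphism classes of stable objects on $X_k$. Stability is an open condition in families.

\section{Picard group of the moduli space}\label{sec:pic}

Suppose that $k$ has finite transcendence degree over $\C$. This degree is the dimension of the $k$-vector space $\Der_\C(k)$ of derivations of $k$ over $\C$. Every $\delta\in\Der_\C(k)$ acts on $\cO_{X_k}$ and on $K(S)$ through the scalars, and this action commutes with $d$.

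Let $E_*$ be a parabolic bundle on $X_k$. A \emph{lift} of $\delta$ is an additive map of sheaves $\nabla:E\to E$ which satisfies $\nabla(fs)=\delta(f)s+f\nabla s$ and preserves the subsheaves $\{s: s(x)\in E^i_x\}$. Two lifts differ by a section of $\cP$. Lifts exist locally: choose a frame adapted to the flags and apply $\delta$ to the coordinates. If $\nabla_a$ are the lifts obtained in this way on the members of an open cover, the cocycle $c_{ab}=\nabla_a-\nabla_b$ defines the $k$-linear \emph{Kodaira--Spencer map}
\[
\kappa:\Der_\C(k)\longrightarrow \HH^1(\cP),\qquad \delta\longmapsto[c_{ab}].
\]
Its kernel consists of the derivations that have a global lift. We shall use the following observation.
\begin{itemize}
\item[$(*)$] \emph{Given a filtration of $E$ by subbundles, we can choose the $c_{ab}$ to preserve it.}
\end{itemize}
Indeed, two filtrations of a vector space have a common adapted basis. Take such a basis of $E_x$, and extend each vector to a local section of the smallest subbundle of the filtration containing it. The resulting frames are adapted to the filtration as well as to the flags, so the $\nabla_a$ preserve the filtration.

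\begin{lemma}\label{lem:rank}
Let $E_*$ be a parabolic bundle of rank $r$ on $X_k$, with any degree and weights. Then $\rk\kappa\leq N_r$. If $E_*$ is not stable, then $\rk\kappa\leq N_r-(g-1)$.
\end{lemma}

\begin{proof}
We use induction on $r$. The finite-dimensional algebra $\HH^0(\cP)$ either contains a non-trivial idempotent or is local. In the second case it is $k\oplus R$, where $R$ is a nilpotent ideal. So there are three cases.

\smallskip
\emph{Case 1: $E_*=E'_*\oplus E''_*$, with ranks $r',r''>0$.} Using frames of the two summands, we see that $\kappa$ factors through the pair of their Kodaira--Spencer maps. By induction,
\[
\rk\kappa\leq N_{r'}+N_{r''}=N_r+1-r'r''(2g-2+m)\leq N_r-(g-1).
\]

\smallskip
\emph{Case 2: $\HH^0(\cP)=k\oplus R$ with $R\neq0$.} Let $F^j$ be the saturation of the subsheaf $R^jE\subset E$, with $F^0=E$. This filtration ends in $0$, and $u(F^j)\subset F^{j+1}$ for $u\in R$. Choose the $c_{ab}$ to preserve it. Then $uc_{ab}$ is nilpotent, so $\Tr(uc_{ab})=0$. Therefore, under Serre duality, the image of $\kappa$ is annihilated by the image of the multiplication map
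\[
R\otimes \HH^0(K)\longrightarrow \HH^0(\cP\otimes K)\subset \HH^0(\cW).
\]
This map kills no non-zero tensor of the form $u\otimes\omega$. So its projectivized kernel misses the Segre variety, which has dimension $\dim R+g-2$. Hence its rank is at least $\dim R+g-1$ (this is Hopf's lemma). By \eqref{eq:rr},
\[
\rk\kappa\leq (N_r+\dim R)-(\dim R+g-1)=N_r-(g-1).
\]

\smallskip
\emph{Case 3: $\HH^0(\cP)=k$.} Here $\rk\kappa\leq h^1(\cP)=N_r$. Suppose that $E_*$ is not stable. Choose a subbundle $F$ with quotient $Q$, of ranks $r',r''>0$, such that $p\mu(F_*)\geq p\mu(Q_*)$. Let $G$ be the image of the natural map of sheaves $\cP\to\Hom(F,Q)$. The map $\HH^1(\cP)\to\HH^1(G)$ is surjective, since $X_k$ is a curve, and it kills the image of $\kappa$ by $(*)$. So it suffices to prove $h^1(G)\geq g-1$. By Riemann--Roch this follows if $\deg G\leq0$.

In a frame at $x\in S$ adapted to $F$ and to the flag, a section of $\Hom(F,Q)$ has one entry for each pair $i\in I_x$, $j\notin I_x$. It lies in $G$ exactly when the entries with $j<i$ vanish at $x$. Now $\alpha^x_j-\alpha^x_i$ is greater than $-1$ if $j<i$, and is positive if $j>i$. Hence
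\[
\deg G\leq\deg\Hom(F,Q)+\sum_{x\in S}\ \sum_{i\in I_x,\,j\notin I_x}(\alpha^x_j-\alpha^x_i)
=r'r''\bigl(p\mu(Q_*)-p\mu(F_*)\bigr)\leq0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:codim}
In $\M_{pc}$, and also in $\M_{Higgs}$, the closed set of pairs $(E_*,D)$ with $E_*$ not stable has codimension at least $g-1$.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of this set, and let $k$ be an algebraic closure of $\C(Z)$. The point $\Spec k\to Z$ gives a stable pair $(E_*,D)$ on $X_k$ with $E_*$ not stable. We have
\[
\dim Z=\dim_k\Der_\C(k)=\rk\kappa+\dim\ker\kappa .
\]
By Lemma \ref{lem:rank}, it is enough to show that $\dim\ker\kappa\leq N$.

Let $V$ be the $k$-vector space of pairs $(\delta,\nabla)$, where $\nabla$ is a global lift of $\delta$. Its dimension is $\dim\ker\kappa+h^0(\cP)$. Letting $\nabla$ act on $E\otimes K(S)$ by the Leibniz rule, we get a $k$-linear map
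\begin{equation}\label{eq:comm}
V\longrightarrow\HH^0(\cW),\qquad(\delta,\nabla)\longmapsto[\nabla,D].
\end{equation}
Indeed, the commutator is $\cO_{X_k}$-linear because $\delta$ commutes with $d$. Its residue preserves the flag at $x$ and acts on $E^i_x/E^{i+1}_x$ as $\delta(\lambda\alpha^x_i)=0$.

Suppose that $[\nabla,D]=0$. Over the dual numbers $k[\varepsilon]$, the map $1+\varepsilon\nabla$ is an automorphism of the constant family $(E_*,D)\otimes_k k[\varepsilon]$, semilinear for the automorphism $1+\varepsilon\delta$ of $k[\varepsilon]$. So this family is isomorphic to its pull-back by $1+\varepsilon\delta$, and its classifying morphism $\Spec k[\varepsilon]\to\Spec k\to Z$ is unchanged by $1+\varepsilon\delta$. This says that $\delta$ vanishes on $\C(Z)$, and hence on $k$. Then $\nabla$ is an endomorphism of the stable pair $(E_*,D)$, so it is a scalar.

Thus \eqref{eq:comm} has a one-dimensional kernel, and
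\[
\dim\ker\kappa+h^0(\cP)-1\leq h^0(\cW).
\]
By \eqref{eq:rr}, this is the inequality $\dim\ker\kappa\leq N$.
\end{proof}

Let $\iota:\M'_{pc}\hookrightarrow\M_{pc}$ be the inclusion, and let $\pi:\M'_{pc}\to\M$ be the map $(E_*,D)\mapsto E_*$. The next lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{lem:triv}
Every point of $\M$ has a Zariski neighbourhood $U$ such that $\pi^{-1}(U)\cong U\times\A^N$ over $U$.
\end{lemma}

\begin{proof}
Let $U$ be affine, let $\cE_*$ be the universal family on $X\times U$, and form $\cW$ for this family. Let $\rho:X\times U\to U$ be the projection. On each fibre $h^0(\cW)=N$ and $h^1(\cW)=1$. So $\rho_*\cW$ and $R^1\rho_*\cW$ are locally free and commute with base change. Shrink $U$ so that $\rho_*\cW$ is free.

Relative parabolic connections on $\cE_*$ exist locally on $X\times U$, and they form a torsor under $\cW$. Its class in $\HH^1(X\times U,\cW)=\HH^0(U,R^1\rho_*\cW)$ vanishes at every point of $U$ by (c), so it is zero. Choose a global relative parabolic connection $\cD$. The morphism
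\[
U\times\A^N\longrightarrow\pi^{-1}(U),\qquad (t,\Phi)\longmapsto(\cE_{t*},\cD_t+\Phi),\quad \Phi\in\HH^0(\cW_t),
\]
is bijective, since stable bundles have only scalar automorphisms. A bijective morphism of smooth complex varieties is an isomorphism.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{S}}]\label{thm:pic}
Both homomorphisms
\[
\Pic(\M)\xrightarrow{\ \pi^*\ }\Pic(\M'_{pc})\xleftarrow{\ \iota^*\ }\Pic(\M_{pc})
\]
are isomorphisms.
\end{theorem}

\begin{proof}
The three varieties are smooth, so their Picard groups are their divisor class groups. Since $g-1\geq2$, Lemma \ref{lem:codim} shows that $\iota^*$ is an isomorphism.

By Lemma \ref{lem:triv}, the generic fibre of $\pi$ is an affine space over the field $\C(\M)$. Moreover $\pi^*$ identifies the divisors on $\M$ with the divisors on $\M'_{pc}$ that miss this fibre. Every divisor on an affine space is principal, so $\pi^*$ is surjective on classes. If $\pi^*\Delta=\operatorname{div}(f)$, then $f$ is a unit on the generic fibre. So $f\in\C(\M)^\times$ and $\Delta=\operatorname{div}(f)$, which proves injectivity.
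\end{proof}

Now fix a line bundle $\xi$ of degree $d$ and a logarithmic connection $D_\xi$ on it with residue $\sum_i\alpha^x_i$ at each $x\in S$. Let $\M(r,\alpha,\xi)$ and $\M_{pc}(r,\alpha,\xi)$ be the moduli spaces with determinant $\xi$ and $(\xi,D_\xi)$ respectively. They are smooth and irreducible, of dimensions $N-g$ and $2N-2g$ \cite{BY}, \cite[Section 5]{I}.

\begin{proposition}[{\cite[Proposition 3.5]{S}}]\label{prop:det}
Pull-back and restriction give an isomorphism $\Pic(\M_{pc}(r,\alpha,\xi))\cong\Pic(\M(r,\alpha,\xi))$.
\end{proposition}

\begin{proof}
Let $J^\natural$ be the $2g$-dimensional group of line bundles with holomorphic connection on $X$. The tensor product map $\M_{pc}(r,\alpha,\xi)\times J^\natural\to\M_{pc}$ has finite fibres, because $J^\natural$ has finite $r$-torsion. Tensoring does not affect the stability of the underlying bundle, so Lemma \ref{lem:codim} holds for $\M_{pc}(r,\alpha,\xi)$.

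In the proof of Lemma \ref{lem:triv}, take $U\subset\M(r,\alpha,\xi)$ so small that $\det\cE$ is the pull-back of $\xi$. Add to $\cD$ the scalar $1$-form $\frac1r(D_\xi-\Tr\cD)$, where $\Tr\cD$ is the induced connection on $\det\cE$, and use only trace-free $\Phi$. This gives local trivializations with fibre $\A^{N-g}$. The proof of Theorem \ref{thm:pic} now applies.
\end{proof}

\section{Space of connections on an ample line bundle}\label{sec:fun}

Let $L$ be a line bundle on $\M$. Choose generators $e_i$ of $L$ on the members of a finite affine cover $\{U_i\}$, and write $e_j=g_{ij}e_i$. A local connection on $L$ is determined by its connection form in the frame $e_i$. So the space $\cC(L)$ of connections is obtained by gluing the $T^*U_i$ by the translations
\begin{equation}\label{eq:glue}
p\longmapsto p+d\log g_{ij}.
\end{equation}
In particular, the second paragraph of the proof of Theorem \ref{thm:pic} gives $\Pic(\cC(L))\cong\Pic(\M)$. To find the functions on $\cC(L)$ we need a standard property of abelian varieties.

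A \emph{lift} of a vector field $v$ to a line bundle is an operator $\nabla$ on its local sections with $\nabla(fs)=v(f)s+f\nabla s$. It induces a lift to each tensor power.

\begin{lemma}\label{lem:ab}
Suppose that a holomorphic vector field $v$ on an abelian variety $A$ lifts to a line bundle $\Lambda$. Then $v(s'/s)=0$ for all $s,s'\in\HH^0(A,\Lambda)$ with $s\neq0$.
\end{lemma}

\begin{proof}
Let $B$ be the identity component of the closed subgroup $\{a\in A: t_a^*\Lambda\cong\Lambda\}$, where $t_a$ is translation by $a$. Integrating the lift shows that $\exp(\C v)\subset B$, so $v$ is tangent to the cosets of $B$. The restriction of $\Lambda$ to a coset is invariant under translations. Such a line bundle is trivial if it has a non-zero section \cite[\S8]{M}. Hence $s'/s$ is constant on every coset on which $s$ is not identically zero.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{S} for $r\geq3$}]\label{thm:fun}
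If $L$ is ample, then $\HH^0(\cC(L),\cO_{\cC(L)})=\C$.
\end{theorem}

\begin{proof}
By \eqref{eq:glue}, a regular function on $\cC(L)$ is a collection of functions $f_i$ on $T^*U_i$, polynomial on the fibres, with
\[
f_i(p)=f_j(p+d\log g_{ij}).
\]
Suppose that it is not constant, and let $n$ be the largest fibre degree of the $f_i$. Since $\M$ is projective, $n\geq1$. The parts of degree $n$ glue to a non-zero function $\sigma$ on $T^*\M$. Let $v$ be its Hamiltonian vector field. In canonical coordinates $(q,p)$,
\[
v=\sum_a\Bigl(\frac{\partial\sigma}{\partial p_a}\frac{\partial}{\partial q_a}-\frac{\partial\sigma}{\partial q_a}\frac{\partial}{\partial p_a}\Bigr).
\]
The parts $\tau_i$ of degree $n-1$ satisfy $\tau_i-\tau_j=v(\log g_{ij})$. Therefore $\nabla e_i=-\tau_ie_i$ defines a lift of $v$ to the pull-back of $L$ to $T^*\M$.

Let $A$ be a general fibre of the Hitchin map, and put $A^\circ=A\cap T^*\M$. By Lemma \ref{lem:codim}, the complement of $T^*\M$ in $\M_{Higgs}$ has dimension at most $2N-2$. So $A\setminus A^\circ$ has codimension at least two in $A$. Hence algebraic line bundles on $A^\circ$ extend to $A$, and so do sections over $A^\circ$ of vector bundles on $A$.

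In particular, $\sigma$ is constant on $A^\circ$. Also, the restriction of $\sum p_a\,dq_a$ to $A^\circ$ extends to a holomorphic $1$-form on $A$, which is closed. Thus $A^\circ$ is Lagrangian. These two facts show that $v$ is tangent to $A^\circ$.

Now restrict $v$, the pull-back of $L$, and $\nabla$ to $A^\circ$, and extend them to $A$. Choose $l$ such that $L^{\otimes l}$ is very ample. By Lemma \ref{lem:ab}, along $A^\circ$ the field $v$ kills the pull-backs of ratios of sections of $L^{\otimes l}$. Such ratios provide local coordinates at every point of $\M$. Hence $\partial\sigma/\partial p_a=v(q_a)=0$ along $A^\circ$ for every $a$. The sets $A^\circ$ cover a dense subset of $T^*\M$, so these derivatives vanish identically. This is impossible, because $\sigma$ is non-zero and homogeneous of degree $n\geq1$ in $p$.
\end{proof}

\end{document}
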